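\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{ques}{Question}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\id}{id}

\title[Blow-analytic types of Brieskorn polynomials]
{Blow-analytic Types of Brieskorn Polynomials in Any Number of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14B05, 14P15, 32S15}

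\begin{document}

\begin{abstract}
We classify the real Brieskorn polynomials in any number of variables up to
blow-analytic equivalence. The equivalence is Kuo's original one, with no
condition on the jacobians or on the critical loci of the modifications. We
lift the modified zeta functions of Koike and Parusi\'nski to series with
coefficients in $\Z[u,u^{-1}]$, and obtain blow-analytic invariants of
arbitrary analytic germs from their first order expansions at $u=1$. These
invariants also determine the rank and the index of the Hessian, and show that
a germ blow-analytically equivalent to a simple singularity is analytically
equivalent to it.
\end{abstract}

\maketitle

The purpose of this paper is to finish the blow-analytic classification of
Brieskorn polynomials begun by Koike and Parusi\'nski \cite{KP}.

Following Kuo \cite{Ku}, we call two analytic germs $f,g:(\R^d,0)\to(\R,0)$
\emph{blow-analytically equivalent} if $f=g\circ\phi$ for a homeomorphism germ
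$\phi$ such that $\sigma'=\phi\circ\sigma$ for two real modifications
$\sigma,\sigma':(M,E_0)\to(\R^d,0)$. Koike and Parusi\'nski defined zeta
functions by means of the Euler characteristics of sets of arcs, and proved
their invariance under the extra hypothesis
\begin{equation}\tag{$*$}
\sigma\text{ and }\sigma'\text{ are isomorphisms over }
\{f\ne0\}\text{ and }\{g\ne0\}.
\end{equation}
Under the same hypothesis they classified the Brieskorn polynomials in two
variables, and those in three variables outside the families
$\pm(x^p+y^{kp}+z^{kp})$, $p$ even \cite[Theorems 4.5, 6.1, 7.3]{KP}.

Later progress on this classification concerned finer, semi-algebraic,
equivalences. Fichou replaced the Euler characteristic by the virtual
Poincar\'e polynomial $\beta\in\Z[u]$ and settled the three variable case for
blow-Nash equivalence, first when the orders of the jacobians are preserved
\cite{F1}, and then, by setting $u=1$, when they are not \cite{F2}. Campesato
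\cite{C1,C2} treated all dimensions for the arc-analytic equivalence, where
$\phi$ is semi-algebraic and its jacobian is bounded away from $0$ and
$\infty$. His proof reads the exponents and the signs from degrees in $u$, and
the invariance of these degrees rests on the jacobian condition.

\smallskip
Our main result, Theorem \ref{classification}, needs neither
semi-algebraicity, nor the jacobian condition, nor $(*)$.
\emph{Two Brieskorn polynomials in $d$ variables are blow-analytically
equivalent if and only if, after a permutation of the variables, they have the
same exponents, and the same signs at those even exponents which are not
multiples of an odd exponent.}

In section \ref{zeta} we attach to any analytic germ two series
$\sum R_n^\pm(u)T^n$, which at $u=-1$ are the modified zeta functions of
\cite{KP}. We compute examples in section \ref{comp}. Section \ref{virtual}
supplies the properties of $\beta$ that are needed for analytic modifications.
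In section \ref{inv} we show that the values at $u=1$ of $R_n^\pm$ and of the
derivatives of $R^\pm_{2n}-2R^\pm_n$ and $R_n^+-R_n^-$ are blow-analytic
invariants. The classification follows in section \ref{Bries}. In section
\ref{simple} we prove that the rank and the index of the Hessian are
blow-analytic invariants, and that the blow-analytic class of a simple germ is
its analytic class. For blow-Nash equivalence with the jacobian condition these
two statements are due to Fichou, see \cite{F3}, where the blow-analytic case
of the first is mentioned as open.

\smallskip
The proof of invariance has the following idea. The jacobians of $\sigma$ and
$\sigma'$ may differ, but the two maps
$$
(y,y')\mapsto(\sigma(y)-\sigma(y'),\sigma'(y')),\qquad
(y,y')\mapsto(\sigma'(y')-\sigma'(y),\sigma(y))
$$
from $M\times M$ to $\R^{2d}$ have the same jacobian up to sign. So $R_n^\pm(f)$
and $R_n^\pm(g)$ are given by integrals, for one and the same measure, over two
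tubes around the graph of $\phi$. The difference of these integrals vanishes at
$u=1$, and its derivative there doubles when $n$ does.

The argument is specific to $u=1$. It shows that the zeta functions of
\cite{KP} are invariant modulo $2$ without $(*)$, but it leaves the following
open.

\begin{ques}
Are the integers $R_n^\pm(-1)$ invariant without $(*)$?
\end{ques}

\noindent\emph{Convention:} A Brieskorn polynomial is
$\sum_{i=1}^d\varepsilon_ix_i^{p_i}$ with $\varepsilon_i=\pm1$ and $p_i\ge2$.
(If some $p_i=1$ the germ is analytically equivalent to $x_1$.) Manifolds are
real analytic, homology has coefficients in $\Z_2$, and $0\in\N$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Zeta functions of an analytic function germ}\label{zeta}

\subsection{Virtual Poincar\'e polynomials}
A subset of a compact manifold $\Omega$ is \emph{analytic} if it is the zero
set of an analytic function on $\Omega$ or, what is the same by Cartan's
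Theorem A, of a coherent ideal. Boolean combinations of analytic sets are
called \emph{constructible}, and so are the maps between such sets whose graphs
are constructible. We regard $\R^n$ as a subset of $(\proj^1)^n$. We shall use
two classical facts.
\begin{enumerate}
\item[(A)] The analytic sets are the closed sets of a noetherian topology. The
closure $\overline X$ in this topology of a constructible $X\neq\emptyset$
satisfies $\dim(\overline X\setminus X)<\dim X$ \cite{WB,Fr}.
\item[(B)] An analytic set $V$ of dimension $k$ has a resolution: an analytic
map $\pi:\tilde V\to V$ from a compact $k$-manifold, bijective over
$V\setminus S$, where $S$ and $\pi^{-1}(S)$ are analytic of dimension $<k$.
Non-zero functions can be made normal crossings by blowings-up \cite{Hi,BM}.
\end{enumerate}

The next theorem is known for algebraic and for semi-algebraic arc-symmetric
sets \cite{MP1,F1,MP2}. We prove the version we need in section \ref{virtual}.

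\begin{thm}\label{beta}
To each constructible set $X$ one can associate $\beta(X)\in\Z[u]$ so that
$\beta$ is additive on disjoint unions, multiplicative on products, invariant
under constructible bijections, and equal to $\sum_k\dim H_k(X)\,u^k$ on compact
manifolds.
\end{thm}

We shall also measure inequalities. Comte and Fichou \cite{CF} did so with the
double covers $c=\pm v^2$. We use instead a sum of many squares.

\begin{lem}\label{half}
Let $c:X\to\R$ be constructible and put
$$X_r=\{(x,s,v)\in X\times\R\times\R^r;\ s=c(x)=|v|^2\}.$$
As $r\to\infty$, $\beta(X_r)$ converges coefficientwise to a polynomial
$\beta(X,c\ge0)$ of degree at most $\dim X$. Its value at $u=-1$ is the Euler
characteristic with compact supports of $\{x\in X;\ c(x)\ge0\}$.
\end{lem}

\begin{proof}
We use induction on $\dim X$, so we may add or remove sets of smaller
dimension. Resolving the closure of the graph of $c$, we reduce to a compact
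connected manifold $X$ on which $c$ extends to an analytic map to $\proj^1$. A
rescaling of $v$ replaces $c$ by $c/(1+c^2)^2$, so we may take $c$ analytic.
The case $c=0$ is clear. Otherwise we make $c$ normal crossings. Blowing up the
intersection of two components of odd multiplicity produces one of even
multiplicity, so we may suppose that the odd components are disjoint. Then
$c=c_0|h|^2$, where $0$ is a regular value of $c_0$ and the components of
$h:X\to\R^m$ generate an invertible ideal. The line $\ell(x)=\R h(x)$ extends
analytically to all $x\in X$, and
$$Z_r=\{(x,w);\ w\in\ell(x)^r,\ |w|^2=c_0(x)\}$$
is a compact manifold. Over $\{h\neq0\}$ it is identified with $X_r$ by
$w_i=v_ih/|h|^2$. Over $\{h=0\}$, after trivializing $\ell$ piecewise, it is
covered by the inductive hypothesis. Finally $Z_r$ projects onto $\{c_0\ge0\}$
with fibres points or $(r-1)$-spheres. By the Vietoris--Begle theorem
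$\beta(Z_r)$ tends to the Poincar\'e polynomial of $\{c_0\ge0\}$.
\end{proof}

Clearly $\beta(X,c\ge0)$ is additive in $X$, invariant under constructible
bijections preserving $c$, and equal to $\beta(X)$ if $c=0$. It is multiplied by
$\beta(Y)$ when $X$ is replaced by $X\times Y$.

\begin{example}\label{free}
If $c$ is the last coordinate of $X=Y\times\R$, then $\beta(X_r)=u^r\beta(Y)$,
and $\beta(X,c\ge0)=0$.
\end{example}

\begin{example}\label{convex}
Let $c$ be a Brieskorn polynomial on $\R^k$. If an exponent is odd then $X_r$
is a graph over $\R^{k-1+r}$, and $\beta(\R^k,c\ge0)=0$. If all the exponents
are even and $a$ of the signs are positive, then
$$\beta(\R^k,c\ge0)=u^a.$$
Indeed, write $c=P(x)-Q(y)$, $x\in\R^a$, $y\in\R^b$, where
$P=\sum x_i^{p_i}$ and $Q$ are sums of even powers, and let $r>a$. The fibre of
$X_r$ over $x=0$ is a point. Over $x\ne0$ it is the smooth, compact and
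strictly convex hypersurface $Q(y)+|v|^2=P(x)$. This contains the point $y=0$,
$v=(x_1^{p_1/2},\dots,x_a^{p_a/2},0,\dots,0)$, and the projection from that
point identifies the rest of the hypersurface with the complement of a
hyperplane in $\proj^{b+r-1}$. Hence $\beta(X_r)=u^a+(u^a-1)u^{b+r-1}$.
\end{example}

\subsection{Definition of the zeta functions}
Let $\cL$ be the set of analytic arcs $\gamma:(\R,0)\to(\R^d,0)$ and
$\cL_l=\R^{ld}$ the set of their $l$-jets. A \emph{cylinder} $\cA\subset\cL$ is
the inverse image of a Boolean combination $\cA_l$ of algebraic subsets of
$\cL_l$. For a polynomial $c$ on $\cL_l$ we put
\begin{equation}\label{measure}
\mu(\cA)=u^{-ld}\beta(\cA_l),\qquad
\mu(\cA,c\ge0)=u^{-ld}\beta(\cA_l,c\ge0).
\end{equation}
This does not depend on $l$. Given an analytic germ $f:(\R^d,0)\to(\R,0)$,
write $f\circ\gamma=\sum c_n(\gamma)t^n$ and define
$$
R_n^\pm(f)=\mu(\{\ord f\circ\gamma\ge n\},\pm c_n\ge0),\qquad
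\widetilde Z_{f,\pm}(u,T)=\sum_{n\ge1}R_n^\pm(f)\,T^n .
$$
By Lemma \ref{half} and \cite[Lemma 2.8]{KP}, the series
$\widetilde Z_{f,\pm}(-1,T)$ are the modified zeta functions of Koike and
Parusi\'nski. We shall use the expansion at $u=1$,
\begin{equation}\label{ab}
R_n^\pm(f)\equiv a_n(f)+b_n^\pm(f)\,(u-1)\mod (u-1)^2 .
\end{equation}
That $a_n$ does not depend on the sign follows from \eqref{DL} below.

\subsection{A formula of Denef--Loeser type}\label{DLsub}
By a \emph{modification} we mean an analytic germ
$\sigma:(M,E_0)\to(\R^d,0)$, where $M$ is a $d$-manifold and
$E_0=\sigma^{-1}(0)$ is compact, such that
\begin{enumerate}
\item[(M1)] $\sigma$ is injective on a dense open subset of $M$;
\item[(M2)] every arc in $\cL$ has an analytic lifting to $M$.
\end{enumerate}
Kuo's real modifications have these properties, see \cite[\S4]{KP}, and we use
no others. Composing a modification with blowings-up along smooth centres
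gives a modification.

Let $F$ be an analytic function on $M$ vanishing on $E_0$. Suppose that $F$ and
$\jac\sigma$ are normal crossings with respect to a family $E_i$, $i\in J$, of
smooth connected hypersurfaces. Put $N_i=\mult_{E_i}F$, which may be zero, and
$\nu_i=1+\mult_{E_i}\jac\sigma$. For $I\subset J$ let
$E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{j\notin I}E_j$ and
$e_I=\beta(E_I^\circ\cap E_0)$. Note that $E_I^\circ\cap E_0$ is empty unless
$N_i>0$ for some $i\in I$. For $k\in\N^J$ with support $I$ put
\begin{equation}\label{w}
w_n^\pm(k)=u^{-\nu\cdot k}\times
\begin{cases}
(u-1)^{|I|}e_I & N\cdot k<n,\\
u(u-1)^{|I|-1}e_I & N\cdot k=n,\text{ some }N_i,\ i\in I,\text{ odd},\\
(u-1)^{|I|}e_I^\pm & N\cdot k=n,\text{ all }N_i,\ i\in I,\text{ even},\\
0& N\cdot k>n.
\end{cases}
\end{equation}
The polynomials $e_I^\pm$ do not depend on $k$ or $n$. They are defined in
section \ref{inv}, where we prove that for $F=f\circ\sigma$
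\begin{equation}\label{DL}
1-R_n^\pm(f)=\sum_{k\in\N^J}w_n^\pm(k)\qquad\text{in }\Z((u^{-1})).
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computations for weighted homogeneous polynomials}\label{comp}

\begin{prop}\label{wh}
Let $f$ be weighted homogeneous of degree $1$ with weights $q_i>0$, with no
critical point in $\R^d\setminus\{0\}$. Let $V_n$ be spanned by the coordinate
axes for which $nq_i\in\Z$. Then
$$R_n^\pm(f)=u^{-\sum\lfloor nq_i\rfloor}\,\beta(V_n,\pm f\ge0).$$
\end{prop}

\begin{proof}
For an arc $\gamma$ put $m=\min_i(\ord\gamma_i)/q_i$. The arcs with $m\ge n$
satisfy $\ord f\circ\gamma\ge n$, and $c_n$ is the value of $f$ at the point of
$V_n$ formed by the coefficients of $t^{nq_i}$ in $\gamma_i$. They contribute
the right-hand side.

Let $m<n$. For $t>0$ we have $\gamma_i=t^{mq_i}(\bar x_i+o(1))$ with
$\bar x\ne0$. Let $j$ be the first index with $\partial_jf(\bar x)\neq0$. Then
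$\partial_jf\circ\gamma$ has order $e=m(1-q_j)$, which is therefore an integer,
and $n-e>mq_j$. Adding $st^{n-e}$ to $\gamma_j$ preserves $m$ and $j$, and adds
$s\,\partial_jf(\bar x)t^n+O(t^{2n-m})$ to $f\circ\gamma$. So on the arcs with
given $(m,j)$ and $\ord f\circ\gamma\ge n$ we may use $c_n$ as a free
coordinate. By Example \ref{free} they contribute $0$.
\end{proof}

Together with Example \ref{convex} this gives the following.

\begin{cor}\label{formula}
Let $f=\sum\varepsilon_ix_i^{p_i}$ and let $U(f)$ be the set of $n\ge1$ which
are divisible by no odd exponent. Then $R_n^\pm(f)=0$ for $n\notin U(f)$. For
$n\in U(f)$ we have $R_n^\pm(f)=u^{b_n^\pm}$, where
\begin{equation}\label{bn}
b_n^\pm=-\sum_i\lfloor n/p_i\rfloor+\#\{i;\ p_i\mid n,\ \varepsilon_i=\pm1\}.
\end{equation}
\end{cor}

For instance, the zeta functions of $x^3+y^3+z^6+w^6$ and $x^3+y^3+z^9+w^9$
agree both at $u=-1$ and at $u=1$. This is why we need the second term of
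\eqref{ab}.

\begin{prop}\label{susp}
For any germ $h(x)$ and any non-degenerate quadratic form $Q(y)$ we have
$R_n^\pm(h(x)+Q(y))=R_n^\pm(h)R_n^\pm(Q)$.
\end{prop}

\begin{proof}
It suffices to treat $R_n^+$ and $Q=\pm y^2$. As in the last proof, the arcs
with $\ord y<n/2$ contribute $0$. This settles the case of odd $n$. For even
$n$ it remains to check, for any $c:X\to\R$, that
$$\beta(X\times\R,c-y^2\ge0)=\beta(X,c\ge0),\quad
\beta(X\times\R,c+y^2\ge0)=u\,\beta(X,c\ge0).$$
The first holds by definition. For the second write $y^2-v_1^2=\xi\eta$. The
part $\xi\ne0$ contributes $(u-1)u^{r-1}\beta(X)$, which tends to $0$, and the
part $\xi=0$ contributes $u\beta(X_{r-1})$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Virtual Poincar\'e polynomials of analytic sets}\label{virtual}

We now prove Theorem \ref{beta}. The algebraic proofs do not apply directly,
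because the image of an analytic set need not be contained in an analytic set
of the same dimension. We use a filtration modelled on the Nash constructible
filtration of McCrory and Parusi\'nski \cite{MP2}, a decomposition of the
diagonal as in the theory of algebraic cycles, and a descent argument in the
spirit of Gillet and Soul\'e \cite{GS}.

For an analytic set $V$ let $C_k(V)$ be the group of subanalytic $k$-chains
modulo $2$: the subanalytic subsets of dimension $\le k$, added by symmetric
difference, modulo those of dimension $<k$. The complex $C_*(V)$ computes
$H_*(V)$ \cite{Ha}. A subanalytic map $h$, continuous or not, acts on chains by
counting preimages modulo $2$. This action $h_*$ is functorial, and it commutes
with $\partial$ when $h$ is continuous.

Let $F_jC_k(V)$, $j\geq0$, be spanned by the chains
\begin{equation}\label{gen}
a_*\{g_1>0,\dots,g_j>0\},
\end{equation}
where $T$ is a compact connected $k$-manifold and $a:T\to V$, $g_i:T\to\R$ are
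analytic. We put $F_{-1}=0$. Clearly $F_{j-1}\subset F_j$.

\begin{lem}\label{filtr}
{\rm(a)} $\partial F_j\subset F_{j-1}$.

{\rm(b)} If $X\subset V$ and $h:X\to V'$ are constructible, then
$c\mapsto h_*(c\cap X)$ maps $F_jC_k(V)$ to $F_jC_k(V')$.
\end{lem}

\begin{proof}
(a) We may suppose that the $g_i$ are normal crossings. Let $D$ be a component
of their divisor. It carries no boundary unless some $g_i$, say $g_1$, has odd
order along it. Replacing some $g_i$ by $g_ig_1$ we give $g_2,\dots,g_j$ even
orders. We then divide them by powers of a sum of squares of generators of the
ideal of $D$, so that these orders become $0$. The boundary on $D$ is
$D\cap\{g_2>0,\dots,g_j>0\}$.

(b) Let $c$ be \eqref{gen}. Either $a^{-1}(X)$ or its complement has dimension
$<k$. In the first case $c\cap X=0$. In the second let $T'$ resolve the closure
of the graph of $h\circ a$. Then $T'\to T$ is bijective outside sets of
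dimension $<k$, and the analytic map $T'\to V'$ presents $h_*(c\cap X)$ in the
form \eqref{gen}.
\end{proof}

For $q\ge0$ let $\cN_q(V)\subset C_*(V)$ be the subcomplex equal to
$F_{k-q}C_k(V)$ in degree $k\ge q$, and to $0$ in degree $k<q$.

\begin{lem}\label{pure}
If $V$ is a compact manifold and $k\ge q$, then $H_k(\cN_q(V))\to H_k(V)$ is an
isomorphism.
\end{lem}

\begin{proof}
We may suppose $V$ connected. By \cite{Gr} we may embed $V$ in $\R^D$, with an
analytic retraction $\rho$ of a neighbourhood, and approximate smooth maps by
analytic ones. If $h_\lambda$, $\lambda\in[0,1]$, is an analytic family of maps
and $c\in F_j$ is a cycle, then
\begin{equation}\label{homotopy}
h_{0*}c+h_{1*}c\in\partial F_{j+1},
\end{equation}
since $[0,1]$ is the image of a half of the circle. Using $\rho$, any two
sufficiently close analytic maps into $V$ are joined by such a family.

By Thom's theorem a basis of $H_*(V)$ is represented by maps $B_i\to V$ from
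compact manifolds, which we take analytic. This proves the surjectivity. These
maps also form a basis of the unoriented bordism of $V$ over the cobordism ring
\cite[\S17]{CoF}. The injectivity follows from two claims.

\emph{A cycle $c\in F_0$ homologous to zero lies in $\partial F_1$.} Write
$c=a_*T$, with $T$ not necessarily connected. Then $(T,a)$ is bordant to a sum
of maps $P_i\times B_i\to B_i\to V$ with $\dim P_i>0$. These define the zero
chain, so after adding them to $T$ we may suppose that $(T,a)$ bounds. In the
double of the bordism, the bordism is given by one inequality $g\ge0$, with $0$
a regular value of $g$. We approximate by analytic ones the function $g$, the
map to $V$, and the diffeomorphism of $T$ onto the new zero set. This gives a
chain of $F_1$ with boundary $a'_*T$, where $a'$ is analytic and close to $a$.
Now apply \eqref{homotopy}.

\emph{Every cycle $c\in F_jC_k(V)$ lies in $F_0+\partial F_{j+1}$.} By the
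K\"unneth formula and the first claim for $V\times V$, there are
$\Gamma\in F_1C_*(V\times V)$ and $A_i,B_i\in F_0C_*(V)$ with
$$\partial\Gamma=\Delta+\sum A_i\times B_i,$$
where $\Delta$ is the diagonal. For small $s\in\R^D$, $h_s(x)=\rho(x+s)$ is an
analytic automorphism of $V$, and $s\mapsto h_s(x)$ is a submersion. Put
$c'=h_s^{-1}(c)$. By \eqref{homotopy}, $c+c'\in\partial F_{j+1}$. By Sard's
theorem, for generic $s$ the cycle $c'\times V$ meets $\Gamma$, $\Delta$ and the
$A_i\times B_i$ transversally, both stratum by stratum and at the level of the
maps \eqref{gen} presenting these chains. The fibre products of these maps are
then compact manifolds, and they show that $\Gamma\cap(c'\times V)\in F_{j+1}$.
The boundary of this chain is $\partial\Gamma\cap(c'\times V)$. Under the second
projection $\Delta\cap(c'\times V)$ goes to $c'$, and $(A_i\cap c')\times B_i$
goes to $0$ or to $B_i$. This proves the claim.
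\end{proof}

\begin{proof}[Proof of Theorem \ref{beta}]
In the notation of (B), Lemma \ref{filtr} shows that $\pi_*$ induces an
isomorphism
$$\cN_q(\tilde V)/\cN_q(\pi^{-1}S)\simeq\cN_q(V)/\cN_q(S).$$
By Lemma \ref{pure} and induction on dimension, $\cN_q(V)$ has finite
dimensional homology for each analytic $V$. Let $\chi_q(V)$ be its Euler
characteristic and put
$$\beta(V)=\sum_{q\geq 0}(-u)^q\bigl(\chi_q(V)-\chi_{q+1}(V)\bigr).$$
For a compact manifold this is the Poincar\'e polynomial. By Lemma
\ref{filtr}(b), the sum and the intersection of $\cN_q(V)$ and $\cN_q(V')$ are
$\cN_q(V\cup V')$ and $\cN_q(V\cap V')$. So $\beta$ satisfies the
inclusion-exclusion formula and extends additively to constructible sets.

For the invariance under bijections it suffices to show that
$\beta(X)=\beta(Y)$ when $X\subset\Omega\times Y$ is the graph of a
constructible map $s:Y\to\Omega$. We use induction on $\dim Y$. Extending $s$ by
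a constant on $\overline Y\setminus Y$, we may suppose that $Y$ is analytic. Put
$$\kappa(x_0,\dots,x_m;y)=(s(y),x_0,\dots,x_m;y),$$
and define analytic sets $Y_m\subset\Omega^{m+1}\times Y$ by $Y_{-1}=Y$ and
$Y_{m+1}=\overline{\kappa(Y_m)}$. Note that $\kappa(Y_m)=X\times_YY_m$ is
constructible. Let $d_i$ omit $x_i$. Since $d_0\kappa=\id$ and
$d_i\kappa=\kappa d_{i-1}$ for $i>0$, each $d_i$ maps $Y_m$ to $Y_{m-1}$. Let
$D_m\subset Y_m$ be the set where $x_i=x_{i+1}$ for some $i$. Then
$\delta=\sum d_{i*}$ and $\kappa_*$ pass to the quotients
$\cN_q(Y_m)/\cN_q(D_m)$, and $\delta^2=0$, $\delta\kappa_*+\kappa_*\delta=\id$.
Hence these complexes, joined by the chain maps $\delta$, form an exact
sequence.

Split $Y_m\setminus D_m=P_m\sqcup Q_m$, where $P_m$ is given by $x_0=s(y)$, and
$Q_{-1}=Y$. Then $P_{m+1}=\kappa(Q_m)$, and in particular $P_0=X$. From
$\kappa(Y_m)\subset P_{m+1}\cup D_{m+1}$ we get
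$Q_{m+1}\subset\overline{P_{m+1}}\setminus P_{m+1}$. By (A) the dimensions of the
$Q_m$ decrease strictly until these sets become empty. So the exact sequence is
finite, and
$$\beta(Y)=\sum_{m\ge0}(-1)^m\bigl(\beta(P_m)+\beta(Q_m)\bigr).$$
For $m\ge0$ the inductive hypothesis gives $\beta(P_{m+1})=\beta(Q_m)$. Thus
$\beta(Y)=\beta(P_0)=\beta(X)$.

Finally, by (A), (B) and induction on dimension, the multiplicativity reduces
to the K\"unneth formula for compact manifolds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Blow-analytic invariants at $u=1$}\label{inv}

\subsection{Change of variables}
We keep the notation of subsection \ref{DLsub} and embed $M$ in $\R^D$. Let
$\cL(M)$ be the set of analytic arcs in $M$ with origin in $E_0$. Their
$l$-jets form a constructible set $\cL_l(M)\subset E_0\times\R^{lD}$, and
$\sigma$ induces a constructible map $\sigma_l:\cL_l(M)\to\cL_l$.

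Each $E_I^\circ\cap E_0$ is a finite disjoint union of constructible sets $P$
with the following property. There are analytic functions $y_1,\dots,y_d$ on $M$
which are local coordinates at every point of $P$, and include local equations
$y_i$ of the $E_i$, $i\in I$. They can be chosen among the coordinates of $\R^D$
and generators of the ideals of the $E_i$. They identify the jets over $P$ with
$P\times\R^{ld}$. In particular \eqref{measure} defines $\mu$ also for the
subsets of $\cL(M)$ given by constructible conditions on jets. For $k\in\N^J$
let $\cL^k$ be the set of arcs having order of contact $k_i$ with $E_i$ for
all $i$.

The following is a form of Kontsevich's formula, cf.\ \cite{DL}. The order of
the jacobian may be unbounded on $\sigma^{-1}\cA$.

\begin{prop}\label{change}
For a cylinder $\cA\subset\cL$ and a polynomial $c$ we have, in $\Z((u^{-1}))$,
$$\mu(\cA,c\ge0)=\sum_{k\in\N^J}u^{-\sum(\nu_i-1)k_i}\,
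\mu(\cL^k\cap\sigma^{-1}\cA,\ c\circ\sigma\ge0).$$
\end{prop}

\begin{proof}
Let $\Delta_e$ be the set of arcs on which $\jac\sigma$ has order $e$, and for
$l\ge2e$ let $\Delta_{e,l}$ be the set of their $l$-jets. By (M1) a regular
point of $\sigma$ is alone in its fibre, so an arc of $\Delta_e$ is the only
lifting of its image. Given this uniqueness, Taylor's formula shows, as in
\cite[Lemma 4.2]{KP} and \cite[Lemma 3.4]{DL}, that the fibre of $\sigma_l$
through $\gamma\in\Delta_{e,l}$ lies in $\Delta_{e,l}$, has dimension $e$, and
consists of jets $\gamma+t^{l+1-e}w$.

Since $2(l+1-e)>l$, the conditions that such a jet lies on $M$ and in the fibre
are linear in $w$. Their coefficients are analytic in $\gamma(0)$ and
polynomial in the other coefficients of $\gamma$. So the fibres are affine
subspaces of $\R^{lD}$. For each fibre take the first set of $e$ coordinates of
$\R^{lD}$ which restrict to a coordinate system on it, and the point where they
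vanish. These points form a constructible set $S_{e,l}$ meeting each fibre
once, and there is a constructible bijection
$\Delta_{e,l}\simeq S_{e,l}\times\R^e$ over $\cL_l$.

Put $C=\sum\nu_i$. If $\jac\sigma$ has order $>e$ on an arc, then the arc has
contact $>e/C$ with some $E_i$. Hence, for $l\geq e$, the set $K_{e,l}$ of
$l$-jets of such arcs satisfies
\begin{equation}\label{codim}
\dim K_{e,l}\le(l+1)d-e/C .
\end{equation}
Fix a large even $l$. Choose an integer $\bar e>C(l+1)d$ and put $L=2\bar e$. By
\eqref{codim}, $\dim\sigma_L(K_{\bar e,L})<(L-l)d$. So there is
$\xi=\xi_{l+1}t^{l+1}+\dots+\xi_Lt^L$ such that $\cL_l+\xi$ does not meet
$\sigma_L(K_{\bar e,L})$. By (M2), for each $x\in\cL_l$ the arc $x+\xi$ lifts to
$\Delta_e$ for a unique $e\le\bar e$. For $e\le l/2$ this happens if and only if
$x\in\sigma_l(\Delta_{e,l})$. Therefore
$$\bigsqcup_{e\le l/2}\bigl(S_{e,l}\cap\sigma_l^{-1}\cA_l\bigr)\ \sqcup
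\bigsqcup_{l/2<e\le\bar e}\bigl(S_{e,L}\cap\sigma_L^{-1}(\cA_l+\xi)\bigr)
\longrightarrow\cA_l$$
is a constructible bijection. The second union is mapped into
$\sigma_l(K_{l/2,l})$. By Lemma \ref{half} and \eqref{codim},
$$\mu(\cA,c\ge0)-\sum_{e\le l/2}u^{-e}
\mu(\Delta_e\cap\sigma^{-1}\cA,\ c\circ\sigma\ge0)$$
has degree at most $d-l/2C$. Let $l\to\infty$. It remains to split $\Delta_e$
into the $\cL^k$ with $\sum(\nu_i-1)k_i=e$. This is legitimate even if there are
infinitely many of them, since the arcs having contact $>m$ with some $E_i$
contribute a term of degree at most $d-m$.
\end{proof}

\begin{proof}[Proof of \eqref{DL}]
For a set of arcs $\cA$, with $c_n$ the coefficient of $t^n$ in
$F\circ\gamma$, put
$$\mu_n^\pm(\cA,F)=\mu(\cA\cap\{\ord F\le n\})
-\mu(\cA\cap\{\ord F=n\},\pm c_n\ge0).$$
Then $1-R_n^\pm(f)=\mu_n^\pm(\cL,f)$. By Proposition \ref{change} it suffices to
show that
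\begin{equation}\label{local}
u^{-\sum(\nu_i-1)k_i}\mu_n^\pm(\cL^k,F)=w_n^\pm(k).
\end{equation}
Over a piece $P$ the $l$-jets of $\cL^k$ form
$P\times(\R^*)^I\times\R^{ld-\sum k_i}$, where the coordinates $s_i\in\R^*$ are
the leading coefficients of the $y_i$. Thus
$\mu(\cL^k)=(u-1)^{|I|}e_Iu^{-\sum k_i}$. On $\cL^k$ the order of $F$ is
$N\cdot k$ and its leading coefficient is $c=\alpha\prod s_i^{N_i}$, with
$\alpha:P\to\R^*$ constructible. If some $N_i$ is odd, the equation
$\pm c=|v|^2$ determines $s_i$ for each $v\ne0$, so
$$\beta(P\times(\R^*)^I,\pm c\ge0)=\lim_r\,(u^r-1)(u-1)^{|I|-1}\beta(P)
=-(u-1)^{|I|-1}\beta(P).$$
If all $N_i$ are even, we divide $v$ by $\prod s_i^{N_i/2}$ and get
$(u-1)^{|I|}\beta(P,\pm\alpha\ge0)$ instead. This proves \eqref{local}, with
$e_I^\pm=e_I-\sum_P\beta(P,\pm\alpha\ge0)$.
\end{proof}

\subsection{The invariance theorem}

\begin{thm}\label{invariance}
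Let $f,g:(\R^d,0)\to(\R,0)$ be blow-analytically equivalent analytic germs.
Then $a_n(f)=a_n(g)$ for all $n$. Moreover there are rational numbers
$\theta_m$, almost all zero, such that for all $n$ and both signs
\begin{equation}\label{defect}
b_n^\pm(f)-b_n^\pm(g)=n\sum_{m\mid n,\ m\text{ odd}}\theta_m .
\end{equation}
In particular $a_n$, $b_{2n}^\pm-2b_n^\pm$ and $b_n^+-b_n^-$ are blow-analytic
invariants.
\end{thm}

\begin{proof}
We may suppose $f\ne0$. Let $\sigma'=\phi\circ\sigma$ and $f=g\circ\phi$. On
$M\times M$ consider
$$x=\sigma(y),\quad x'=\sigma'(y'),\quad z=\sigma(y)-\sigma(y'),\quad
z'=\sigma'(y')-\sigma'(y).$$
The maps $(z,x')$ and $(z',x)$ are modifications of $(\R^{2d},0)$. For
instance, to lift an arc by the first one, we lift $x'$ to $y'$ and then
$z+\sigma(y')$ to $y$. Both maps have central fibre $E_0\times E_0$, and both
have jacobian $\pm\jac\sigma(y)\jac\sigma'(y')$. Since $\phi$ is injective, $z$
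and $z'$ have the same zero set.

Blow up $M\times M$ until $F=f(x)$, $|z|^2$, $|z'|^2$ and the common jacobian of
the two composed maps are simultaneously normal crossings. We use the notation
of subsection \ref{DLsub} on the resulting manifold, and denote by $2m_i$ and
$2m_i'$ the multiplicities of $|z|^2$ and $|z'|^2$ along $E_i$. Thus $m_i>0$ if
and only if $m'_i>0$. On $\cL^k$ we have $\ord z=m\cdot k$ and
$\ord z'=m'\cdot k$.

Fix $n$ and a real number $A\ge n$. Proposition \ref{change} for the
modification $(z',x)$, together with \eqref{local}, gives
$$\sum_{m'\cdot k>A}w_n^\pm(k)=\mu_n^\pm(\{\ord z'>A\},f(x))
=u^{-d\lfloor A\rfloor}(1-R_n^\pm(f)).$$
If $\ord z>A$, then $F\equiv f(\sigma(y'))=g(x')$ modulo $t^{n+1}$. So the
modification $(z,x')$ gives, with the same terms $w_n^\pm(k)$,
$$\sum_{m\cdot k>A}w_n^\pm(k)=u^{-d\lfloor A\rfloor}(1-R_n^\pm(g)).$$
By subtraction,
\begin{equation}\label{tubes}
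u^{-d\lfloor A\rfloor}\bigl(R_n^\pm(f)-R_n^\pm(g)\bigr)
=\sum_{m'\cdot k\le A}w_n^\pm(k)-\sum_{m\cdot k\le A}w_n^\pm(k).
\end{equation}

We group the terms on the right by the support $I$ of $k$, and split
$I=I_1\sqcup I_2\sqcup I_3$, where $N_i>0$ on $I_1$, $N_i=0<m_i$ on $I_2$, and
$N_i=m_i=0$ on $I_3$. Only the $I$ with $I_1\neq\emptyset$ occur. The $k_i$,
$i\in I_1$, are at most $n$, and the $k_i$, $i\in I_2$, are at most $A$. If
$I_2=\emptyset$, the two sums cancel for large $A$. The summation over the
$k_i$, $i\in I_3$, together with $|I_3|$ of the factors $u-1$ in \eqref{w},
produces
$$\prod_{i\in I_3}\frac{u-1}{u^{\nu_i}-1},$$
which is regular at $u=1$. Hence the contribution of $I$ is a rational function
vanishing at $u=1$ to order at least $|I_1|+|I_2|-1\ge1$. This shows that
$a_n(f)=a_n(g)$.

The order is at least $2$, except for the terms with $I_1=\{i\}$, $I_2=\{j\}$
which come from the second line of \eqref{w}. For these $N_i$ is odd and
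$k_i=n/N_i$. We differentiate \eqref{tubes} at $u=1$ and count the values of
$k_j$. For all large $A$ we get
$$
b_n^\pm(f)-b_n^\pm(g)=\sum_I\epsilon_I\left(
\Bigl\lfloor\frac{A-nm_i'/N_i}{m_j'}\Bigr\rfloor-
\Bigl\lfloor\frac{A-nm_i/N_i}{m_j}\Bigr\rfloor\right),
$$
where $I$ runs over the sets of this form with $N_i$ an odd divisor of $n$, and
$\epsilon_I=e_I(1)/\prod_{h\in I_3}\nu_h$.

Now average over $A$ in an interval whose length is a common multiple of all
the non-zero $m_j$ and $m_j'$. The mean of the fractional part of a real
variable over an interval of integer length is $1/2$, so the brackets may be
removed. What remains is an affine function of the midpoint of the interval.
The left-hand side does not depend on the midpoint, so it equals the constant
term:
$$b_n^\pm(f)-b_n^\pm(g)=n\sum_I\frac{\epsilon_I}{N_i}
\Bigl(\frac{m_i}{m_j}-\frac{m_i'}{m_j'}\Bigr).$$
Collecting the terms according to $N_i$ gives \eqref{defect}.
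\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Brieskorn polynomials}\label{Bries}

\begin{thm}\label{classification}
Let $f=\sum_{i=1}^d\varepsilon_ix_i^{p_i}$ and
$g=\sum_{i=1}^d\varepsilon'_ix_i^{p'_i}$ be Brieskorn polynomials. The following
are equivalent.
\begin{enumerate}
\item[(i)] $f$ and $g$ are blow-analytically equivalent.
\item[(ii)] $\widetilde Z_{f,\pm}(u,T)=\widetilde Z_{g,\pm}(u,T)$ for both signs.
\item[(iii)] After a permutation of the variables, $p_i=p_i'$ for all $i$, and
$\varepsilon_i=\varepsilon_i'$ whenever $p_i$ is even and is not a multiple of
an odd exponent.
\end{enumerate}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). By Corollary \ref{formula}, $U(f)=\{n;\ a_n(f)=1\}$. So
Theorem \ref{invariance} gives $U(f)=U(g)$. Call this set $U$. It contains $1$
and is stable under doubling. Fix a sign and put
$\delta_n=b_n^\pm(f)-b_n^\pm(g)$. By \eqref{bn}, $\delta_n=\lambda n+O(1)$ on
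$U$, with $\lambda=\sum1/p_i'-\sum1/p_i$. By Theorem \ref{invariance},
$\delta_n=2^{-j}\delta_{2^jn}$ for all $j$. Hence $\delta_n=\lambda n$ on $U$.
But $\delta_1=0$, so $\delta_n=0$ on $U$, and (ii) follows from Corollary
\ref{formula}.

\smallskip
(ii)$\Rightarrow$(iii). We use congruences, as in \cite[Proposition 7.1]{KP} and
\cite[\S8]{C1}. Again $U(f)=U(g)=U$. Put
$$\tau(n)=\#\{i;\ p_i\mid n\}-\#\{i;\ p_i'\mid n\}.$$
Comparing $b_n^++b_n^-$ for $f$ and $g$, we get
$\tau(1)+\dots+\tau(n-1)+\frac12\tau(n)=0$ for $n\in U$. Hence
\begin{equation}\label{trap}
\tfrac12\tau(m)+\tau(m+1)+\dots+\tau(n-1)+\tfrac12\tau(n)=0
\quad\text{for }m<n\text{ in }U.
\end{equation}
Let $\Pi$ consist of $2$, $3$ and the primes dividing some $p_i$ or $p_i'$. Let
$[n]$ be the largest divisor of $n$ composed of primes of $\Pi$. Then
$\tau(n)=\tau([n])$, $\tau(1)=0$, and $n\in U$ whenever $[n]$ is a power of $2$.

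Given $j\ge1$, choose $n\equiv2^j$ modulo $2^{j+1}$ with $n\equiv1$ modulo each
odd prime of $\Pi$. Then $[n]=2^j$ and $[n+1]=1$, and \eqref{trap} gives
$\tau(2^j)=0$.

Now let $p$ be any product of primes of $\Pi$. Choose $n\ge2$ such that
$n\equiv p$ modulo $p^2$, $n\equiv2$ modulo $\ell^2$ for each odd $\ell\in\Pi$
not dividing $p$, and, if $p$ is odd, $n\equiv1$ modulo $4$. Then $[n]=p$, and
$[n-1]$ and $[n+2]$ are powers of $2$. Moreover $[n+1]$ divides $6$, and it
divides $2$ if $3\mid p$. By \eqref{trap} for $n-1<n+2$,
$$\tau(p)+\tau([n+1])=0.$$
So $\tau(p)=0$ if $3\mid p$. In particular $\tau(3)=\tau(6)=0$, and then
$\tau(p)=0$ for all $p$. Thus $\tau=0$, and by M\"obius inversion $f$ and $g$
have the same exponents.

For $n\in U$ we have $b_n^+(f)-b_n^-(f)=\sum_{p_i\mid n}\varepsilon_i$. Every
divisor of an element of $U$ is in $U$. So M\"obius inversion gives
$\sum_{p_i=p}\varepsilon_i=\sum_{p'_i=p}\varepsilon'_i$ for each $p\in U$, which
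proves (iii).

\smallskip
(iii)$\Rightarrow$(i). We use the deformation of \cite[Theorem 6.1]{KP} and
\cite[Proposition 4.1]{C2}. We may suppose that all signs at odd exponents are
positive. Let $K=\{i;\ \varepsilon_i\ne\varepsilon_i'\}$. For $i\in K$ choose an
odd exponent $p_{j(i)}$ dividing $p_i$. The number $r_i=p_i-p_i/p_{j(i)}$ is
even. For $s\in[0,\pi]$ put
$$f_s=\sum_{i\notin K}\varepsilon_ix_i^{p_i}+
\sum_{i\in K}\bigl(\varepsilon_i\cos s\;x_i^{p_i}
+\sin s\;x_{j(i)}x_i^{r_i}\bigr).$$
Then $f_0=f$, $f_\pi=g$, and each $f_s$ is weighted homogeneous with weights
$1/p_i$. For $0<s<\pi$ the derivative with respect to $x_{j(i)}$ is a positive
combination of even powers, and it vanishes only if $x_{j(i)}=x_i=0$. So the
origin is the only real critical point of each $f_s$. By the theorem of Fukui
and Paunescu \cite{FP}, see \cite[Lemma 6.2]{KP}, an analytic family of weighted
homogeneous polynomials with fixed weights and isolated real singularities is
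blow-analytically trivial.
\end{proof}

The trivialization of \cite{FP} uses a toric modification whose only critical
value is the origin. So the classification is the same with or without $(*)$.
In particular the germs $\pm(x^p+y^{kp}+z^{kp})$, $p$ even, are pairwise
inequivalent. Condition (iii) is the one found in \cite{C2}, so the
blow-analytic and the arc-analytic equivalences agree on Brieskorn polynomials.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Hessian and the simple singularities}\label{simple}

\subsection{Rank and index}
We have $R_1^\pm(f)=1$ if $f$ is singular and $R_1^\pm(f)=0$ otherwise. So only
singular germs are equivalent to a singular one. For them $b_1^\pm=0$, and all
the $b_{2^j}^\pm$ are invariants.

\begin{cor}\label{hessian}
The Hessians of blow-analytically equivalent singular germs have the same rank
and the same index.
\end{cor}

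\begin{proof}
Let the quadratic part $Q$ of $f$ have $r_+$ positive and $r_-$ negative
squares. By Example \ref{convex},
$R_2^\pm(f)=u^{-d}\beta(\R^d,\pm Q\ge0)=u^{-r_\mp}$. Thus $r_\mp=-b_2^\pm(f)$.
\end{proof}

\subsection{Simple singularities}
Let $h\neq0$ be a singular germ of two variables, resolved by blowings-up of
points. Then $N_i\ge2$ whenever $E_{\{i\}}^\circ$ meets $E_0$. We differentiate
\eqref{DL} at $u=1$ for $n=2^j$. The set $I=\{i\}$ contributes
$e_I(1)\,n/N_i+O(1)$. The set $I=\{i,i'\}$ contributes
$e_I(1)\,n/N_iN_{i'}+O(1)$ if $N_i$ and $N_{i'}$ are coprime, and $0$ otherwise.
Hence
\begin{equation}\label{lambda}
\lambda(h):=-\lim_{j\to\infty}2^{-j}b_{2^j}^+(h)
=\sum_i\frac{e_{\{i\}}(1)}{N_i}
+\sum_{\gcd(N_i,N_{i'})=1}\frac{e_{\{i,i'\}}(1)}{N_iN_{i'}} .
\end{equation}
For $h=0$ the limit is $0$. In the situation of Proposition \ref{wh} it is
$q_1+q_2$, because $a_{2^j}(h)=1$ by \eqref{DL}.

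\begin{lem}\label{nonsimple}
If a germ $h$ of two variables has multiplicity $m\geq3$ and is not simple, then
$\lambda(h)\le1/2$.
\end{lem}

\begin{proof}
Consider first any singular $h\ne0$, of multiplicity $m$. Blow up the origin,
and let $h_p$ be the total transform at a point $p$ of the exceptional circle.
By \eqref{lambda},
\begin{equation}\label{rec}
\lambda(h)=\frac2m+\sum_p\Bigl(\lambda(h_p)-\frac1m\Bigr).
\end{equation}
We claim that $\lambda(h)\le1/a$ if $x^a$ divides $h$, and $\lambda(h)\le1/ab$
if $x^ay^b$ divides $h$, where $a,b\ge1$. For normal crossings this is clear.
Otherwise we use induction on the length of the minimal resolution. It gives
$\lambda(h_p)\le1/m$ for all $p$, so by \eqref{rec}
\begin{equation}\label{two}
\lambda(h)\le\lambda(h_p)+\lambda(h_{p'})\qquad\text{for any }p\ne p'.
\end{equation}
Take $p,p'$ on the strict transforms of the axes. In the first case $m\ge a+1$
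and $\lambda(h)\le\frac1{am}+\frac1m\le\frac1a$. In the second $m\ge a+b$ and
$\lambda(h)\le\frac1{am}+\frac1{bm}\le\frac1{ab}$. This proves the claim, and
with it \eqref{two} for all $h$.

Now let $h\ne0$ be as in the statement. By the classification in \cite{AGV},
either $m\ge4$, or in suitable coordinates $x^2$ divides $h$, or $h$ has cubic
part $x^3$ and lies in the ideal $(x,y^2)^3$. In the first case
$\lambda(h)\le2/m$, and in the second we apply the claim. In the third, at the
point $p$ on the strict transform of $x=0$ we have $h_p=y^3\tilde h(x_1,y)$,
where $\tilde h$ has multiplicity $3$ and contains $x_1^3$. Blowing up $p$
produces a normal crossing of multiplicities $3$ and $6$, at which $\lambda=0$.
Two applications of \eqref{two} give $\lambda(h_p)\le\frac16$ and
$\lambda(h)\le\frac16+\frac13$.
\end{proof}

\begin{thm}\label{ADE}
If an analytic germ $g:(\R^d,0)\to(\R,0)$ is blow-analytically equivalent to a
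simple germ $f$, then it is analytically equivalent to $f$.
\end{thm}

\begin{proof}
By Corollary \ref{hessian} and the splitting lemma we may write $f=h+Q$ and
$g=h'+Q$. Here $Q$ is a non-degenerate quadratic form, and $h,h'$ have
multiplicity $\ge3$ and depend on at most two other variables. Since
$R_n^\pm(Q)$ is a power of $u$, Proposition \ref{susp} shows that $h$ and $h'$
satisfy the conclusions of Theorem \ref{invariance}. So they have the same
$a_n$, the same $b_n^+-b_n^-$ and the same limit $\lambda$.

In corank $0$ there is nothing to prove. In corank $1$ the germs are
$\varepsilon x^p$ and $0$. They are separated by $\lambda=1/p$ and, for even
$p$, by $b_p^+-b_p^-=\varepsilon$.

In corank $2$ the simple germs are the following \cite{AGV}.
$$
\begin{array}{|c|c|c|c|c|}\hline
 & D_k,\ k\ge4 & E_6 & E_7 & E_8\\ \hline
h & x^2y+\varepsilon y^{k-1} & x^3+\varepsilon y^4 & x^3+xy^3 & x^3+y^5\\ \hline
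\lambda & k/(2k-2) & 7/12 & 5/9 & 8/15\\ \hline
\end{array}
$$
All have $\lambda>1/2$, so $h'$ is simple by Lemma \ref{nonsimple}. We separate
them by Proposition \ref{wh}. We have $a_3=0$ for the types $E$ and $a_3=1$ for
$D_k$, $k\ge5$. So $\lambda$ and $a_3$ determine the type. The sign
$\varepsilon$ is $b_4^+-b_4^-$ for $E_6$, and $b_{k-1}^+-b_{k-1}^-$ for $D_k$
with $k$ odd. For $k$ even $V_{k-1}=\R^2$, and $h$ is homogeneous of odd degree
for an action of $\R^*$. Hence
$$\beta(\R^2,h\ge0)=\beta(\{h=0\})-\frac{\beta(\{h\ne0\})}{u-1}.$$
Here $\beta(\{h=0\})$ is $u$ if $\varepsilon=1$ and $3u-2$ if $\varepsilon=-1$.
Thus $a_{k-1}=1-\varepsilon$.
\end{proof}

\end{document}
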